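\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\HH{\mathscr{H}}
\def\MM{\mathscr{M}}
\def\CC{\mathscr{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\ff{\mathbf{f}}
\def\bg{\mathbf{g}}
\def\hh{\mathbf{h}}
\def\eps{\varepsilon}

\title[Exceptional sets for range spaces]{Exceptional sets for range spaces of co-analytic Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toeplitz operators, boundary behavior, exceptional sets, backward shift, de Branges--Rovnyak spaces}
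\subjclass[2020]{30H10, 30H45, 46E22, 47B35}

\begin{document}

\begin{abstract}
We characterize the measures on the circle with respect to which every function in the range of a co-analytic Toeplitz operator, together with its first $N$ derivatives, has non-tangential limits almost everywhere. The known criterion for one point extends to an alternative for arbitrary Borel sets, valid in every Hilbert space of analytic functions with a contractive backward shift.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the subsets of the unit circle $\T$ on which a function in the range of a co-analytic Toeplitz operator can fail to have boundary values. For an outer function $a\in H^\infty$, the range space is
$$\MM(\overline a):=T_{\overline a}H^2,\qquad \|T_{\overline a}g\|_{\overline a}:=\|g\|_{H^2}.$$
Nothing is lost by taking $a$ outer, since an inner factor does not change the space.

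Fix $\zeta_0\in\T$ and an integer $N\geqslant0$. Fricain, Hartmann, and Ross \cite{FHR} proved that $f,f',\dots,f^{(N)}$ have finite non-tangential limits at $\zeta_0$ for all $f\in\MM(\overline a)$ precisely when
\begin{equation}\label{point}
\int_\T\frac{|a(\xi)|^2}{|\xi-\zeta_0|^{2N+2}}\,dm(\xi)<\infty,
\end{equation}
where $m$ is normalized Lebesgue measure. They deduced this from a theorem about ``admissible'' spaces. These are reproducing kernel Hilbert spaces on the disk $\D$ in which the backward shift $X$ is a contraction and $X^*$ has no unimodular eigenvalue. With $k_0$ the kernel at the origin, their general criterion is
\begin{equation}\label{range}
X^{*N}k_0\in\operatorname{Rng}(I-\overline{\zeta_0}X^*)^{N+1}.
\end{equation}
The method goes back to Ahern and Clark \cite{AC} for model spaces and to Fricain and Mashreghi \cite{FM} for the de Branges--Rovnyak spaces $\HH(b)$. Luo and Malman \cite{LM}, extending work of Duan, Li, and Mashreghi, recently treated general approach regions in $\HH(b)$.

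These results deal with one point at a time, and so they miss much of the boundary behavior. When $a=1$, no point satisfies \eqref{point}, although each function has limits almost everywhere. Likewise, Poltoratski \cite{Po} showed that functions in a model space have limits almost everywhere with respect to each Clark measure, even when that measure has no atoms.

Our aim is to replace the point $\zeta_0$ by an arbitrary Borel set. Let $\HH$ be any reproducing kernel Hilbert space of analytic functions on $\D$ with a contractive backward shift. We call $\mu$ a \emph{trace measure} if it satisfies the analogue of \eqref{range} given in Definition \ref{trace}. These turn out to be the measures for which each $f^{(N)}$ has non-tangential limits $\mu$-almost everywhere, with $L^2(\mu)$ norm at most $C\|f\|$ (Theorem \ref{fatou}). Our main result (Theorem \ref{main}) says that every Borel set $E\subset\T$ satisfies exactly one of the following:
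\begin{enumerate}[(A)]
\item $E$ carries a non-zero trace measure.
\item There are $f_j\in\HH$ with $\sum_j\|f_j\|^2<\infty$ such that, for every $\zeta\in E$,
$$\sum_j|f_j^{(N)}(z)|^2\to\infty\quad\text{as } z\to\zeta \text{ in } \D.$$
\end{enumerate}
Sets satisfying (B) are called \emph{polar}. For each $f\in\HH$, the derivative $f^{(N)}$ has finite non-tangential limits outside a polar set. When $N=0$, a single function suffices in (B), so the polar sets are exactly the sets on which some $f\in\HH$ has no finite limit at any point (Corollary \ref{qe}). For every $N$ we characterize the measures along which all limits exist (Corollary \ref{measures}). Taking $E=\{\zeta_0\}$ gives back \eqref{range}, without the eigenvalue hypothesis.

The closest earlier result we know is due to Aleksandrov \cite{Al}. He proved that if the functions of a model space can be defined $\mu$-almost everywhere in a weak sense, then they have non-tangential limits $\mu$-almost everywhere. Theorem \ref{fatou} extends this principle to derivatives and to all of our spaces. Sharp descriptions of exceptional sets are classical for $H^2$, and are due to Beurling \cite{Be} and Carleson \cite{Ca} for the Dirichlet space. Related capacities have been developed for weighted Dirichlet spaces \cite{EEK,BEEH} and, by Chalmoukis and Hartz \cite{CH}, for the Drury--Arveson space. Those theories use a Dirichlet form or an invariant kernel with non-negative real part. We assume neither, and our results cover $\MM(\overline a)$, $\HH(b)$, and the model spaces for all symbols.

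In the last section we make the conditions explicit for $\MM(\overline a)$. A Borel set is non-polar if and only if it carries a measure $\mu\ne0$ such that
\begin{equation}\label{cauchy}
a(z)\int_\T\frac{h(\zeta)\,d\mu(\zeta)}{(1-\overline\zeta z)^{N+1}}\in H^2\quad\text{for all bounded Borel } h
\end{equation}
(Theorem \ref{Ma}). For odd $N$, this can be replaced by the energy condition
\begin{equation}\label{energy}
\int_\T|a(\xi)|^2\Big(\int_\T\frac{d\mu(\zeta)}{|\xi-\zeta|^{N+1}}\Big)^2dm(\xi)<\infty,
\end{equation}
and for each polar set there is one function whose $N$-th derivative is non-tangentially unbounded at all of its points (Theorem \ref{odd}). For a point mass, both conditions reduce to \eqref{point}. We have not obtained such a single function for even $N\geqslant2$; see Remark \ref{open}. We also show that singular trace measures produce elements of the orthogonal complement of $aH^2$ in $\MM(\overline a)$, the other object studied in \cite{FHR}.

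\section{Some background}

Throughout, $N\geqslant0$ is fixed and $\HH\neq\{0\}$ is a Hilbert space of analytic functions on $\D$ with reproducing kernels $k_z$. We assume only that
$$(Xf)(z):=\frac{f(z)-f(0)}{z}$$
defines a contraction on $\HH$. This holds for $\MM(\overline a)$, $\HH(b)$, and the harmonically weighted Dirichlet spaces \cite[Section 4]{FHR}. Measures are finite, positive, and Borel, and two measures are \emph{equivalent} if they have the same null sets.

The Stolz domains
$$\Gamma_\alpha(\zeta):=\{z\in\D:|z-\zeta|<\alpha(1-|z|)\},\qquad\alpha>1,$$
are convex and contain $0$. If $f^{(N)}$ is bounded in one of them, then the lower derivatives are Lipschitz there and have limits at $\zeta$. It is therefore enough to discuss $f^{(N)}$.

Let $\HH(\ell^2)$ be the space of sequences $\ff=(f_j)$ in $\HH$ with $\|\ff\|^2:=\sum\|f_j\|^2<\infty$. We regard $\ff$ as an $\ell^2$-valued analytic function and write $|\cdot|$ for the $\ell^2$ norm. Operators act coordinatewise, and $\oplus$ denotes concatenation of sequences.

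The $n$-th Taylor coefficient of $f\in\HH$ is $(X^nf)(0)$, which has modulus at most $\|k_0\|\|f\|$. In particular $k_0\ne0$, and
\begin{equation}\label{resolvent}
f^{(n)}(z)=n!\,\big(X^n(I-zX)^{-n-1}f\big)(0).
\end{equation}
Applying this to $(I-zX)^{N+1}f$ gives
\begin{equation}\label{interior}
\sum_{j=0}^{N+1}\binom{N+1}{j}(-z)^j(X^jf)^{(N)}(z)=f^{(N)}(0),\qquad z\in\D.
\end{equation}

Let $\nu_f$ be the scalar spectral measure at $f$ of the adjoint of the minimal unitary dilation of $X$, and put $\nu_\ff:=\sum\nu_{f_j}$. Then $\nu_\ff(\T)=\|\ff\|^2$ and
\begin{equation}\label{dilation}
\|\phi(X)\ff\|^2\leqslant\int_\T|\phi(\overline\xi)|^2\,d\nu_\ff(\xi)
\end{equation}
for $\phi$ analytic near $\overline\D$. Moreover, $X$ is the orthogonal sum of a unitary operator with singular spectral measure, acting on a subspace $\HH_s$, and a contraction whose minimal unitary dilation is absolutely continuous \cite[Chapters I and II]{SNF}.

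\begin{Lemma}\label{singular}
There is a singular measure $\sigma$ such that $\int(1-\overline\xi z)^{-1}d\sigma(\xi)$ belongs to $\HH$ and the singular part of every $\nu_f$ is absolutely continuous with respect to $\sigma$.
\end{Lemma}

\begin{proof}
Let $\mathsf E$ be the spectral measure of $X^*|_{\HH_s}$, let $e$ be the projection of $k_0$ onto $\HH_s$, and set $\sigma=\langle\mathsf E(\cdot)e,e\rangle$. By \eqref{resolvent},
$$g(z)=\int_\T\frac{d\langle\mathsf E(\xi)g,e\rangle}{1-\overline\xi z},\qquad g\in\HH_s.$$
Taking $g=e$ gives the first assertion. If $\sigma(A)=0$, then $\mathsf E(A)e=0$, and the formula shows that $\mathsf E(A)g=0$ for all $g\in\HH_s$. This gives the second.
\end{proof}

We will also use the following factorization theorem. Here $L^0(\mu)$ is the space of measurable functions, with convergence in measure.

\begin{Theorem}[Nikishin, Maurey; see \cite{Ma} or {\cite[Chapter III.H]{Wo}}]\label{NM}
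If $V$ is a continuous linear map from a Hilbert space into $L^0(\mu)$, then there is a Borel function $h$, with $0<h\leqslant1$, such that $V$ is bounded into $L^2(h\,d\mu)$.
\end{Theorem}

By the Banach--Steinhaus theorem, an almost everywhere limit of a sequence of such maps is again continuous.

\section{Trace measures}

We begin with the boundary version of \eqref{interior}.

\begin{Definition}\label{trace}
A measure $\mu$ on $\T$ is a \emph{trace measure} (of order $N$) if there is a bounded operator $J:\HH\to L^2(\mu)$ such that, for each $f\in\HH$,
\begin{equation}\label{J}
\sum_{j=0}^{N+1}\binom{N+1}{j}(-\zeta)^j(JX^jf)(\zeta)=f^{(N)}(0)\quad\text{for $\mu$-a.e. }\zeta.
\end{equation}
\end{Definition}

Restrictions and positive multiples of trace measures are trace measures. When $\mu=\delta_{\zeta_0}$, we have $Jf=\langle f,k\rangle$ for some $k\in\HH$, and \eqref{J} reads $(I-\overline{\zeta_0}X^*)^{N+1}k=N!\,X^{*N}k_0$. This is \eqref{range}.

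\begin{Theorem}\label{fatou}
For a measure $\mu$ on $\T$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mu$ is a trace measure.
\item For every $f\in\HH$, the function $f^{(N)}$ has finite non-tangential limits $\mu$-almost everywhere, and $\int|f^{(N)}|^2d\mu\leqslant C\|f\|^2$ with $C$ independent of $f$.
\end{enumerate}
\end{Theorem}

The proof rests on a pointwise estimate, in which $d\nu/d\mu$ denotes the density of the $\mu$-absolutely continuous part of $\nu$.

\begin{Lemma}\label{local}
Let $\mu$ be a trace measure with $\|J\|\leqslant1$, let $\ff\in\HH(\ell^2)$, and put $\nu=\nu_\ff$. For $\mu$-almost every $\zeta_0$ and all $\alpha>1$,
$$\limsup_{\substack{z\to\zeta_0\\ z\in\Gamma_\alpha(\zeta_0)}}|\ff^{(N)}(z)-J\ff(\zeta_0)|\leqslant C(N,\alpha)\Big(\frac{d\nu}{d\mu}(\zeta_0)\Big)^{1/2}.$$
\end{Lemma}

\begin{proof}
Let $\Delta_r=\{\zeta\in\T:|\zeta-\zeta_0|\leqslant2r\}$. By the differentiation theorem for measures, $\mu$-almost every $\zeta_0$ has the following properties as $r\to0$:
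\begin{itemize}
\item $\liminf\mu(\Delta_r)/r>0$;
\item $\nu(\Delta_r)/\mu(\Delta_r)\to(d\nu/d\mu)(\zeta_0)<\infty$;
\item the $\mu$-average of $J\ff$ over $\Delta_r$ tends to $J\ff(\zeta_0)$.
\end{itemize}
Fix such a point and a number $M>(d\nu/d\mu)(\zeta_0)^{1/2}$. Implied constants in $\lesssim$ and $\asymp$ depend only on $N$ and $\alpha$. For $z\in\Gamma_\alpha(\zeta_0)$ write
$$t=1-|z|,\qquad\rho_z(\zeta)=\frac{t}{|\zeta-z|}\asymp\frac{t}{t+|\zeta-\zeta_0|},\qquad L_z=X(I-zX)^{-1}.$$
Then $\rho_z\leqslant1$ and $\|tL_z\|\leqslant1$. Put $d=N+3$. We have $\int\rho_z^{2d}d\nu\asymp\sum_{k\geqslant0}4^{-kd}\nu(\Delta_{2^kt})$, and similarly for $\mu$. The terms in which $2^kt$ exceeds a fixed number contribute $O(t^{2d})=o(\mu(\Delta_t))$. Together with \eqref{dilation}, this shows that for small $t$,
\begin{equation}\label{tail}
\|(tL_z)^d\ff\|^2\leqslant\int\rho_z^{2d}\,d\nu\lesssim M^2\int\rho_z^{2d}\,d\mu.
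\end{equation}

Now apply \eqref{J} to $(I-zX)^{-N-1}\bg$, where $\bg\in\HH(\ell^2)$. Since $I-\zeta X=(I+(z-\zeta)L_z)(I-zX)$, formula \eqref{resolvent} yields
\begin{equation}\label{key}
\bg^{(N)}(z)=\sum_{j=0}^{N+1}\binom{N+1}{j}(z-\zeta)^j(JL_z^j\bg)(\zeta)\quad\text{for $\mu$-a.e. }\zeta.
\end{equation}
It also yields $(L_z^l\ff)^{(N)}(z)=\frac{N!}{(N+l)!}\ff^{(N+l)}(z)$.

\emph{Step 1: higher derivatives.} Take $\bg=(tL_z)^d\ff$ in \eqref{key}, multiply by $\rho_z^{N+1}$, and take $L^2(\mu)$ norms. Because $\rho_z^{N+1}|z-\zeta|^j\leqslant t^j$, we get from \eqref{tail} that
\begin{equation}\label{high}
t^d|\ff^{(N+d)}(z)|\lesssim M\Big(\int\rho_z^{2d}\,d\mu\Big/\int\rho_z^{2N+2}\,d\mu\Big)^{1/2}\leqslant M
\end{equation}
for small $t$. Repeated integration along the segment $[0,z]$ then gives
\begin{equation}\label{middle}
t^l|\ff^{(N+l)}(z)|\lesssim M,\qquad1\leqslant l\leqslant d,
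\end{equation}
for small $t$.

\emph{Step 2: passage to a good scale.} Choose $R\in[t,1]$ maximizing $\mu(\Delta_R)/R^{2N+4}$, and let $w\in[0,z]$ satisfy $1-|w|=R$. Since $\mu(\Delta_t)/t^{2N+4}\to\infty$, we have $R\to0$ as $t\to0$. For $y\in[w,z]$ and $\tau=1-|y|$, the choice of $R$ and the inequality $2d>2N+4$ give
\begin{equation}\label{scale}
\int\rho_y^{2d}\,d\mu\lesssim\Big(\frac\tau R\Big)^{2N+4}\mu(\Delta_R).
\end{equation}
Integrating only over $\Delta_R$, we also have $\int\rho_y^{2N+2}d\mu\gtrsim(\tau/R)^{2N+2}\mu(\Delta_R)$. Thus \eqref{high} improves to $\tau^d|\ff^{(N+d)}(y)|\lesssim M\tau/R$. Expand $\ff^{(N)}$ about $w$ by Taylor's formula with integral remainder. Using \eqref{middle} at $w$, and $|z-y|\leqslant\tau$, we obtain
$$|\ff^{(N)}(z)-\ff^{(N)}(w)|\lesssim M+\int_t^R\tau^{d-1}\,\frac{M\tau^{1-d}}{R}\,d\tau\lesssim M.$$

\emph{Step 3: comparison with $J\ff$.} Write $1=p(x)(1+x)^{N+1}+x^dq(x)$, where $p=\sum_{l<d}p_lx^l$ is a Taylor polynomial of $(1+x)^{-N-1}$ and $q=\sum_{j\leqslant N}q_jx^j$. Substitute $x=(w-\zeta)L_w$ and use \eqref{key} at $w$ to get
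$$J\ff(\zeta)=\sum_{l<d}p_l(w-\zeta)^l(L_w^l\ff)^{(N)}(w)+\sum_{j\leqslant N}q_j(w-\zeta)^{d+j}(JL_w^{d+j}\ff)(\zeta).$$
The term with $l=0$ is $\ff^{(N)}(w)$. On $\Delta_R$ we have $|w-\zeta|\lesssim R$, so the other terms of the first sum are $\lesssim M$ by \eqref{middle}. By \eqref{tail} and \eqref{scale} at $w$, the second sum has norm $\lesssim M\mu(\Delta_R)^{1/2}$ in $L^2(\Delta_R,\mu)$. Averaging over $\Delta_R$ and using Step 2,
$$\Big|\ff^{(N)}(z)-\frac1{\mu(\Delta_R)}\int_{\Delta_R}J\ff\,d\mu\Big|\lesssim M.$$
Let $t\to0$, and then let $M$ decrease to $(d\nu/d\mu)(\zeta_0)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fatou}]
$(ii)\implies(i)$: Let $Jf$ be the boundary function of $f^{(N)}$ and pass to the limit in \eqref{interior}.

$(i)\implies(ii)$: After scaling $\mu$, assume $\|J\|\leqslant1$. By Lemma \ref{local}, each $f^{(N)}$ is non-tangentially bounded $\mu$-almost everywhere. Privalov's theorem \cite[Chapter XIV]{Zy} says that an analytic function has non-tangential limits at $m$-almost every point where it is non-tangentially bounded. This takes care of the absolutely continuous part of $\mu$.

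The Cauchy integral of the measure $\sigma$ in Lemma \ref{singular} belongs to $\HH$, and its real part tends to infinity radially $\sigma$-almost everywhere. Its $N$-th derivative is unbounded on those radii, so $\mu\perp\sigma$. Hence the singular part $\mu_s$ of $\mu$ is singular to every $\nu_f$, and $d\nu_f/d\mu=0$ $\mu_s$-almost everywhere. Lemma \ref{local} now gives the limits $\mu_s$-almost everywhere.

Finally, the same lemma gives $|f^{(N)}|\leqslant|Jf|+C(d\nu_f/d\mu)^{1/2}$ $\mu$-almost everywhere. The norm estimate follows since $\nu_f(\T)=\|f\|^2$.
\end{proof}

\section{Exceptional sets}

For $\ff\in\HH(\ell^2)$, define the lower semicontinuous function
$$u_\ff(\zeta):=\liminf_{\substack{z\to\zeta\\ z\in\D}}|\ff^{(N)}(z)|,\qquad\zeta\in\T.$$
The approach to $\zeta$ is unrestricted. A set $E\subset\T$ is \emph{polar} (of order $N$) if $u_\ff=\infty$ on $E$ for some $\ff$. To measure this, set
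$$c(E):=\inf\{\|\ff\|^2:u_\ff\geqslant1\text{ on }E\},\qquad\inf\emptyset=\infty.$$
Concatenation shows that $c$ is countably subadditive and that $E$ is polar if and only if $c(E)=0$. Lower semicontinuity shows that $c(E)$ is the infimum of $c(U)$ over the open sets $U\supset E$. Here is our main result.

\begin{Theorem}\label{main}
Let $E\subset\T$ be a Borel set, or more generally an analytic set. Exactly one of the following holds:
\begin{enumerate}[(A)]
\item A compact subset of $E$ supports a non-zero trace measure.
\item $E$ is polar.
\end{enumerate}
If $N=0$ and $E$ is polar, there is an $F\in\HH$ such that $|F(z)|\to\infty$ as $z\to\zeta$ in $\D$, for every $\zeta\in E$.
\end{Theorem}

We prove this first for compact sets, by duality, and then pass to general sets by a localization argument. Both steps use a compactness property.

\begin{Lemma}\label{compactness}
Let $(\ff_n)$ be bounded in $\HH(\ell^2)$. One can modify each $\ff_n$, without changing $|\ff_n^{(N)}|$ or increasing $\|\ff_n\|$, so that a subsequence converges weakly to some $\ff$ and each Taylor coefficient converges in the norm of $\ell^2$. This subsequence also converges locally uniformly on $\D$, with all derivatives.
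\end{Lemma}

\begin{proof}
By the Gram--Schmidt process, there is a partial isometry $V_n$ of $\ell^2$ which is isometric on the span of the Taylor coefficients of $\ff_n$ and sends the $l$-th coefficient into the span of the first $l+1$ basis vectors. Replace $\ff_n$ by $V_n\ff_n$ and take a weakly convergent subsequence. For each $l$, the $l$-th coefficients lie in a fixed finite dimensional space, so they converge in norm. The last assertion follows because all the coefficients are uniformly bounded.
\end{proof}

\begin{Lemma}\label{compact}
A compact set $K\subset\T$ with $c(K)>0$ supports a non-zero trace measure.
\end{Lemma}

\begin{proof}
Fix $0<\gamma<c(K)$ and let $\Omega_n=\{z\in\D:\operatorname{dist}(z,K)<1/n\}$. There is a finite set $\Lambda\subset\Omega_n$ such that no $\ff$ with $\|\ff\|^2\leqslant\gamma$ satisfies $|\ff^{(N)}|\geqslant1$ on $\Lambda$. Otherwise, applying Lemma \ref{compactness} along increasing finite sets with dense union in $\Omega_n$, we would get $c(K)\leqslant\gamma$.

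The set of vectors $(|\ff^{(N)}(z)|^2)_{z\in\Lambda}$ with $\|\ff\|^2\leqslant\gamma$ is convex, by concatenation, and it misses $[1,\infty)^\Lambda$. A separating functional has non-negative coefficients. Normalizing it gives a probability measure $\mu_n$ on $\Lambda$ with
$$\int|f^{(N)}|^2d\mu_n\leqslant\gamma^{-1}\|f\|^2,\qquad f\in\HH.$$
Along a fixed free ultrafilter, $\mu_n$ converges weak-$*$ to a probability measure $\mu$ on $K$. For $\varphi\in C(\overline\D)$, the limit of $\int f^{(N)}\overline\varphi\,d\mu_n$ along this ultrafilter has modulus at most $\gamma^{-1/2}\|f\|\|\varphi\|_{L^2(\mu)}$. It therefore equals $\langle Jf,\varphi\rangle_{L^2(\mu)}$ for a bounded operator $J$. Multiplying \eqref{interior} by $\overline\varphi$, integrating against $\mu_n$, and taking the limit gives \eqref{J}.
\end{proof}

The next lemma shows that the part of a sequence which is lost in a weak limit is controlled by one finite measure.

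\begin{Lemma}\label{localize}
Suppose $(\bg_n)$ is bounded in $\HH(\ell^2)$, each Taylor coefficient of $\bg_n$ tends to $0$ in norm, and $\nu_{\bg_n}\to\nu$ weak-$*$. Let $\nu(Z)=0$, $\eps>0$, and $k\in\N$. Then there is an $\hh$ with $\|\hh\|<\eps$ such that each $\zeta\in Z$ has an index $n\geqslant k$ for which
$$|\bg_n^{(N)}(z)|\leqslant|\hh^{(N)}(z)|+\eps\quad\text{for all $z\in\D$ near $\zeta$}.$$
\end{Lemma}

\begin{proof}
We can cover $Z$ by countably many closed arcs whose $\nu$-measures have arbitrarily small sum. By concatenation, it suffices to treat a closed arc $\Delta$ in place of $Z$, with the bound $\|\hh\|^2\leqslant2\nu(\Delta)+\delta$ for a prescribed $\delta>0$.

Positive continuous functions on $\T$ are uniform limits of squared moduli of polynomials. Hence there is a polynomial $\phi$ with
$$|\phi(\overline\xi)|>1\text{ on }\Delta,\qquad\int|\phi(\overline\xi)|^2d\nu<\nu(\Delta)+\delta/4.$$
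Choose a neighborhood $\Omega\subset\{|z|>1/2\}$ of $\Delta$ on which $|\phi(1/z)|>1$. For a fixed polynomial $P$, the difference between $P(X)\bg_n$ and $P(1/z)\bg_n$ is a polynomial in $1/z$ built from finitely many Taylor coefficients of $\bg_n$. Thus
\begin{equation}\label{commute}
(P(X)\bg_n)^{(N)}=(P(1/z)\bg_n)^{(N)}+o(1)
\end{equation}
uniformly on $\Omega\cap\D$ as $n\to\infty$. On that set, Leibniz's formula gives
\begin{equation}\label{leibniz}
|\bg_n^{(N)}|\leqslant|(\phi(X)\bg_n)^{(N)}|+C_\phi\sum_{j<N}|\bg_n^{(j)}|+o(1).
\end{equation}

To remove the lower derivatives, fix $z\in\Omega\cap\D$ and consider the $\ell^2$-valued polynomial
$$Q(x)=\sum_{i=0}^N\binom Ni(-1)^i\,x(x+1)\cdots(x+i-1)\,z^{-i}\bg_n^{(N-i)}(z).$$
For an integer $x\geqslant0$ we have $Q(x)=z^x(z^{-x}\bg_n)^{(N)}(z)$, and so $|Q(x)|\leqslant|(X^x\bg_n)^{(N)}(z)|+o(1)$ by \eqref{commute}. Let $R\in\N$. Lagrange interpolation at $0,R,\dots,NR$ bounds the non-constant coefficients of $Q$ by $C(N)R^{-1}\max_{l\leqslant N}|Q(lR)|$. These coefficients determine the vectors $z^{-i}\bg_n^{(N-i)}(z)$, $1\leqslant i\leqslant N$, through an invertible triangular system depending only on $N$. Consequently \eqref{leibniz} becomes
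$$|\bg_n^{(N)}|\leqslant|(\phi(X)\bg_n)^{(N)}|+\frac{C'}{R}\max_{l\leqslant N}|(X^{lR}\bg_n)^{(N)}|+o(1),$$
with $C'$ independent of $R$ and $n$. Set
$$\hh=\sqrt2\,\Big(\phi(X)\bg_n\oplus\frac{C'}{R}\bigoplus_{l=0}^NX^{lR}\bg_n\Big).$$
By \eqref{dilation}, $\|\hh\|^2\leqslant2\int|\phi(\overline\xi)|^2d\nu_{\bg_n}+O(R^{-2})$. Choosing first $R$ and then $n$ large finishes the proof.
\end{proof}

The following lemma plays the role of the increasing sets lemma in the theory of Hausdorff measures \cite{Ro}.

\begin{Lemma}\label{increasing}
Let $E_1\subset E_2\subset\cdots$ have an analytic union $E$, all of whose compact subsets are polar. Then $c(E)=\sup_nc(E_n)$.
\end{Lemma}

\begin{proof}
Suppose $\sup c(E_n)<\gamma<\infty$, and choose $\ff_n$ with $\|\ff_n\|^2\leqslant\gamma$ and $u_{\ff_n}\geqslant1$ on $E_n$. By Lemma \ref{compactness}, after passing to a subsequence there is an $\ff$ with $\|\ff\|^2\leqslant\gamma$ such that $\bg_n=\ff_n-\ff$ satisfies the hypotheses of Lemma \ref{localize} for some $\nu$. Analytic sets are $\nu$-measurable, so $E$ is the union of countably many compact sets and a $\nu$-null set $Z$. Hence $c(E)=c(Z)$.

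Let $0<\eps<1/2$. For each $k$, apply Lemma \ref{localize} with $2^{-k}\eps^2$ in place of $\eps$ to get $\hh_k$. Put $\hh=\eps^{-1}\bigoplus_k\hh_k$, so that $\|\hh\|\leqslant\eps$. If $\zeta\in Z\cap E_k$, then for some $n\geqslant k$ and all $z$ near $\zeta$,
$$1-\eps\leqslant|\ff_n^{(N)}|\leqslant|\ff^{(N)}|+\eps|\hh^{(N)}|+\eps\leqslant\sqrt{1+\eps^2}\,|(\ff\oplus\hh)^{(N)}|+\eps.$$
Therefore $c(Z)\leqslant(1+\eps^2)(\gamma+\eps^2)/(1-2\eps)^2$. Let $\eps\to0$.
\end{proof}

Our last lemma replaces a sequence by one function. For model spaces it follows from Dyakonov's description of the moduli of their elements \cite{Dy}. The factorization of the kernel in its proof is that of Aleman and Malman \cite{AM}, who assume $k_0=1$.

\begin{Lemma}\label{outer}
For each $\ff\in\HH(\ell^2)$ there is an $F\in\HH$ with $\|F\|\leqslant\|\ff\|$ and $|F|\geqslant|\ff|$ on $\D$.
\end{Lemma}

\begin{proof}
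Let $e=k_0/\|k_0\|$, let $P$ be the projection onto $e^\perp$, and let $D=(I-XPX^*)^{1/2}$. From $k_w-k_0=\overline wX^*k_w$ we get $Pk_w=\overline wPX^*k_w$. Computing $\langle Pk_w,Pk_z\rangle$ in two ways gives
$$(1-z\overline w)k_w(z)=e(z)\overline{e(w)}-z\overline w\langle Dk_w,Dk_z\rangle.$$
For an orthonormal basis $(e_i)$ of $\HH$, put $b_i=z(De_i)/e$. Taking $w=z$ shows that $\sum|b_i|^2\leqslant1$, so the singularities of $b_i$ are removable, and
$$k_w(z)=e(z)\overline{e(w)}\,\frac{1-\sum b_i(z)\overline{b_i(w)}}{1-z\overline w}.$$
Thus $g\mapsto eg$ is unitary from the range space $\mathscr G=(I-\sum T_{b_i}T_{\overline{b_i}})^{1/2}H^2$ onto $\HH$. A function $g\in H^2$ lies in $\mathscr G$, with norm at most $C$, exactly when $|\langle g,h\rangle_{H^2}|^2\leqslant C^2q(h)$ for all $h\in H^2$. Here
\begin{align*}
q(h)&=\|h\|_2^2-\sum\|T_{\overline{b_i}}h\|_2^2\\
&=\int\Big(1-\sum|b_i|^2\Big)|h|^2dm+\sum\|P_-(\overline{b_i}h)\|_2^2,
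\end{align*}
and $P_-$ is the projection of $L^2$ onto $(H^2)^\perp$.

Assume $\ff\ne0$ and write $\ff=e\bg$. Let $G\in H^2$ be outer with $|G|=|\bg|$ on $\T$, and put $\phi_j=g_j/G\in H^\infty$. Then $\sum|\phi_j|^2=1$ almost everywhere on $\T$, and so $|\bg|\leqslant|G|$ on $\D$. The identity $P_-(\overline{b_i}\phi_jh)=P_-(\phi_jP_-(\overline{b_i}h))$ gives $\sum_jq(\phi_jh)\leqslant q(h)$. Since $G=\sum\overline{\phi_j}g_j$ on $\T$,
$$|\langle G,h\rangle_{H^2}|\leqslant\sum_j|\langle g_j,\phi_jh\rangle_{H^2}|\leqslant\sum_j\|f_j\|\,q(\phi_jh)^{1/2}\leqslant\|\ff\|\,q(h)^{1/2}.$$
Take $F=eG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local}, (A) and (B) cannot both hold. Suppose that neither holds. By Lemma \ref{compact}, all compact subsets of $E$ are polar, while $c(E)>\gamma$ for some $\gamma>0$.

We now follow the proof of Choquet's capacitability theorem. Write $E=\pi(\N^\N)$ with $\pi$ continuous. Using Lemma \ref{increasing}, choose $n_1,n_2,\dots$ successively so that the analytic sets
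$$A_k=\pi(\{x:x_i\leqslant n_i\text{ for }i\leqslant k\})$$
satisfy $c(A_k)>\gamma$. The set $K=\pi(\{x:x_i\leqslant n_i\text{ for all }i\})$ is a compact subset of $E$. By a diagonal argument, every open set containing $K$ contains some $A_k$. Hence $c(K)\geqslant\gamma$, a contradiction.

The assertion for $N=0$ follows from Lemma \ref{outer}.
\end{proof}

\begin{Corollary}\label{qe}
For each $f\in\HH$, the functions $f,\dots,f^{(N)}$ have finite non-tangential limits outside a polar set of order $N$. An arbitrary set $E\subset\T$ is polar of order $0$ if and only if some $f\in\HH$ has no finite non-tangential limit at any point of $E$.
\end{Corollary}

\begin{proof}
The set where $f^{(N)}$ has no finite non-tangential limit is Borel. It is null for all trace measures by Theorem \ref{fatou}, and hence polar by Theorem \ref{main}. The remaining implication is Lemma \ref{outer}.
\end{proof}

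\begin{Corollary}\label{measures}
For a measure $\mu$ on $\T$, the following are equivalent:
\begin{enumerate}[(i)]
\item For each $f\in\HH$, the functions $f,\dots,f^{(N)}$ have finite non-tangential limits $\mu$-almost everywhere.
\item For each $f\in\HH$, the function $f^{(N)}$ is bounded on $\mu$-almost every radius.
\item $\mu$ vanishes on all Borel polar sets.
\item $\mu$ is equivalent to a trace measure.
\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly $(i)\implies(ii)$, and Corollary \ref{qe} gives $(iii)\implies(i)$. Theorem \ref{fatou} gives $(iv)\implies(i)$. Combined with Theorem \ref{NM}, applied to the boundary values of $f^{(N)}$, it also gives $(i)\implies(iv)$.

$(ii)\implies(iii)$: Given $\ff$, let $f=\sum\chi_jf_j$, where the $\chi_j$ are independent standard complex Gaussian variables. The series converges in $\HH$ almost surely, and the probability that $|f^{(N)}(z)|\leqslant M$ is at most $M^2/|\ff^{(N)}(z)|^2$. So if $u_\ff(\zeta)=\infty$, then $f^{(N)}$ is almost surely unbounded on the radius ending at $\zeta$. By Fubini's theorem and $(ii)$, $\mu(\{u_\ff=\infty\})=0$.
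\end{proof}

\begin{Remark}
For $N\geqslant1$, the sequence in the definition of a polar set cannot be reduced to one function. In $H^2$, the choice $f_j=z^j/j$ shows that $\T$ is polar. However, by the minimum principle, no analytic function on $\D$ tends to infinity at every point of $\T$.
\end{Remark}

\section{Range spaces}

We now take $\HH=\MM(\overline a)$, with $a\in H^\infty$ outer. The Cauchy kernels $c_z(w)=(1-\overline zw)^{-1}$ satisfy $T_{\overline a}c_z=\overline{a(z)}c_z$ and $Xc_z=\overline zc_z$, and they span a dense subspace of $\MM(\overline a)$. Put
$$\CC(h\mu)(z):=N!\,z^Na(z)\int_\T\frac{h(\zeta)\,d\mu(\zeta)}{(1-\overline\zeta z)^{N+1}}.$$
Direct computation shows that
\begin{equation}\label{adjoint}
\int_\T(T_{\overline a}c_z)^{(N)}\,\overline h\,d\mu=\overline{\CC(h\mu)(z)},\qquad z\in\D.
\end{equation}

\begin{Theorem}\label{Ma}
A measure has the properties in Corollary \ref{measures} for $\MM(\overline a)$ if and only if it is equivalent to a measure satisfying \eqref{cauchy}. Consequently, a Borel set is non-polar if and only if it carries a non-zero measure satisfying \eqref{cauchy}.
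\end{Theorem}

\begin{proof}
If $\mu$ is a trace measure, then $g\mapsto(T_{\overline a}g)^{(N)}$ is bounded from $H^2$ to $L^2(\mu)$. By \eqref{adjoint}, its adjoint is $h\mapsto\CC(h\mu)$. This gives \eqref{cauchy}.

Conversely, if \eqref{cauchy} holds, the closed graph theorem gives $\|\CC(h\mu)\|_{H^2}\leqslant C\|h\|_\infty$. By \eqref{adjoint}, $\|f^{(N)}\|_{L^1(\mu)}\leqslant C\|f\|_{\overline a}$ on the span of the Cauchy kernels. The continuous extension $J:\MM(\overline a)\to L^1(\mu)$ satisfies \eqref{J}, so $\mu$ is equivalent to a trace measure by Theorem \ref{NM}. The statement about sets follows from Theorem \ref{main}.
\end{proof}

\subsection*{Derivatives of odd order}
For odd $N$, cancellation in \eqref{cauchy} plays no role.

\begin{Theorem}\label{odd}
Let $N$ be odd.
\begin{enumerate}
\item A measure has the properties in Corollary \ref{measures} for $\MM(\overline a)$ if and only if it is equivalent to a measure satisfying \eqref{energy}. Thus a Borel set is non-polar if and only if it carries a non-zero measure satisfying \eqref{energy}.
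\item A set $E\subset\T$ is polar if and only if there is an $f\in\MM(\overline a)$ such that $f^{(N)}$ is unbounded in every Stolz domain at every point of $E$.
\end{enumerate}
\end{Theorem}

We need the following lemma. The choice of signs in its proof is Bang's argument from the plank problem \cite{Ba}.

\begin{Lemma}\label{bang}
Let $N$ be odd, $s=N+1$, and let $\tau$ be a measure on $\T$. There is a continuous function $\omega$, with $1\leqslant\omega\leqslant3$, such that the $N$-th derivative of
$$f(z)=\int_\T\frac{\omega(\xi)\,d\tau(\xi)}{1-\overline\xi z}$$
is unbounded in every Stolz domain at every $\zeta$ with $\int|\xi-\zeta|^{-s}d\tau(\xi)=\infty$.
\end{Lemma}

\begin{proof}
For $z=(1-t)\zeta$ put
$$\kappa_z(\xi)=\Re\frac{(\zeta\overline\xi)^N}{(1-\overline\xi z)^s},\qquad D_\zeta(r)=\frac{\tau(\{|\xi-\zeta|\leqslant r\})}{r^s}.$$
Then $|f^{(N)}(z)|\geqslant|\int\kappa_z\omega\,d\tau|$.

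\emph{Step 1.} Let $1\leqslant\omega\leqslant3$ be arbitrary. We claim that if $f^{(N)}$ is bounded on the radius ending at $\zeta$ and $\int|\xi-\zeta|^{-s}d\tau=\infty$, then
\begin{equation}\label{growth}
D_\zeta(r)\geqslant\log(1/r)\quad\text{for all small } r.
\end{equation}
Since $s$ is even, there is an $A=A(N)$ such that
$$(-1)^{s/2}\kappa_z(\xi)\geqslant\tfrac12|\xi-\zeta|^{-s}\quad\text{when } At\leqslant|\xi-\zeta|\leqslant1/A.$$
Also $|\kappa_z(\xi)|\leqslant\min(t^{-s},2^s|\xi-\zeta|^{-s})$ everywhere. With $r=At$, the boundedness of $\int\kappa_z\omega\,d\tau$ therefore gives
$$\Phi(r):=\int_r^\infty D_\zeta(x)\frac{dx}x=\frac1s\int\frac{d\tau(\xi)}{\max(r,|\xi-\zeta|)^s}\leqslant C(D_\zeta(r)+1).$$
As $\Phi(r)\to\infty$, we have $\Phi(r)\leqslant2CD_\zeta(r)$ for small $r$. Since $D_\zeta(r)=-r\Phi'(r)$ almost everywhere, $\Phi(r)$ is at least a constant times $r^{-1/(2C)}$, and then so is $D_\zeta(r)$. This proves \eqref{growth}.

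\emph{Step 2.} We construct $\omega$ so that $f^{(N)}$ is unbounded in every Stolz domain at each point satisfying \eqref{growth}. By Step 1, this will prove the lemma.

Start with $\omega_0=2$. Suppose that $\omega_{n-1}$ and finite sets $\Lambda_1,\dots,\Lambda_{n-1}\subset\D$ have been chosen. Pick $0<\eps_n\leqslant2^{-n}$ so that $\eps_n\int|\kappa_z|d\tau\leqslant2^{-n}$ for all $z$ in these sets. For $0<t<1/n$, take equally spaced points $\zeta_j\in\T$ with spacing between $t/(2n)$ and $t/n$, and put
$$z_j=(1-t)\zeta_j,\qquad v_j=t^s\kappa_{z_j},\qquad\Lambda_n=\{z_j\}.$$
There are positive constants $C_0$ and $\delta<1$, depending only on $N$, such that $\sum_j|v_j|\leqslant C_0n$ (because $s\geqslant2$) and $v_j(\xi)\geqslant1/2$ for $|\xi-\zeta_j|\leqslant2\delta t$. Let $b=\eps_n/(C_0n)$, and fix $t$ so small that $b\log(1/t)\geqslant n$. Define
$$\omega_n=\omega_{n-1}+b\sum_j\theta_jv_j,$$
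with signs $\theta_j=\pm1$ chosen to maximize $\|\omega_n\|_{L^2(\tau)}$. Reversing one sign does not increase this norm, so
$$\Big|\int v_j\omega_n\,d\tau\Big|\geqslant b\int v_j^2\,d\tau\quad\text{for every } j.$$
Since $|\omega_n-\omega_{n-1}|\leqslant\eps_n$, the uniform limit $\omega$ satisfies $1\leqslant\omega\leqslant3$.

Suppose $\zeta$ satisfies \eqref{growth}, and let $\alpha>1$. At stage $n$, choose $\zeta_j$ within $t/n$ of $\zeta$. For large $n$ we have $z_j\in\Gamma_\alpha(\zeta)$, and the later stages change $\int\kappa_{z_j}\omega_n\,d\tau$ by at most $1$. Hence
$$|f^{(N)}(z_j)|\geqslant bt^{-s}\int v_j^2\,d\tau-1\geqslant\tfrac14b\delta^sD_\zeta(\delta t)-1\geqslant\tfrac14\delta^sn-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
For $\phi\in L^2$ put
$$U\phi(\zeta)=\int_\T\frac{\phi(\xi)|a(\xi)|}{|\xi-\zeta|^{N+1}}\,dm(\xi).$$
If $\ff=T_{\overline a}\bg$ with $\bg\in H^2(\ell^2)$, then Cauchy's formula gives
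\begin{equation}\label{domination}
|\ff^{(N)}(r\zeta)|\leqslant N!\,2^{N+1}\,U|\bg|(\zeta),\qquad0\leqslant r<1.
\end{equation}
In the other direction, let $\phi\geqslant0$ and apply Lemma \ref{bang} to $d\tau=\phi|a|\,dm$. The resulting function is
$$f=P_+(\omega\phi|a|)=T_{\overline a}P_+(\omega\phi|a|/\overline a)\in\MM(\overline a),$$
where $P_+$ is the Riesz projection. Its $N$-th derivative is unbounded in every Stolz domain at each point where $U\phi=\infty$. Together with \eqref{domination} and Corollary \ref{qe}, this proves (2).

If $\mu$ satisfies \eqref{energy}, then $U|g|\in L^1(\mu)$ for all $g\in H^2$, so \eqref{domination} gives Corollary \ref{measures}$(ii)$. Conversely, suppose that Corollary \ref{measures}$(i)$ holds. By the preceding paragraph, $U|\phi|<\infty$ $\mu$-almost everywhere for each $\phi\in L^2$. Truncating the kernel exhibits $U:L^2\to L^0(\mu)$ as an almost everywhere limit of continuous maps. By Theorem \ref{NM}, $U$ is bounded into $L^2(h\,d\mu)$, and hence into $L^1(h\,d\mu)$, for some $0<h\leqslant1$. Fubini's theorem and duality show that $h\,d\mu$ satisfies \eqref{energy}. The statement about sets follows from Theorem \ref{main}.
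\end{proof}

\begin{Remark}\label{open}
Part (1) fails for $N=0$. Indeed, when $a=1$, the circle is not polar, but no non-zero measure satisfies \eqref{energy}. Part (2) does hold for $N=0$, by Theorem \ref{main}. We do not know whether it holds for even $N\geqslant2$, or for $N\geqslant1$ in a general space $\HH$. In those cases, the proof of Corollary \ref{measures} provides a random function whose $N$-th derivative is almost surely unbounded at each given point of a polar set.
\end{Remark}

\subsection*{The orthogonal complement of $aH^2$}
The space $\MM(a)=aH^2$ lies in $\MM(\overline a)$, with $\|ag\|_{\overline a}\leqslant\|g\|_{H^2}$. It is shown in \cite{FHR} that the boundary kernels at points satisfying \eqref{point} are orthogonal to $\MM(a)$. This is the atomic case of the following result.

\begin{Proposition}
If $\mu$ is a singular trace measure for $\MM(\overline a)$, then $T_{\overline a}\CC(h\mu)\perp\MM(a)$ for every $h\in L^2(\mu)$. If $\MM(a)$ is dense in $\MM(\overline a)$, then the polar sets of order $0$ are exactly the sets of Lebesgue measure zero.
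\end{Proposition}

\begin{proof}
We show by induction on $N$ that $(ap)^{(N)}=0$ $\mu$-almost everywhere for all polynomials $p$. By Corollary \ref{measures}, $\mu$ is equivalent to a trace measure of each lower order. So we may assume that $a^{(j)}=0$ $\mu$-almost everywhere for $j<N$. Then $(ap)^{(N)}=a^{(N)}p$ $\mu$-almost everywhere, and Theorem \ref{fatou} gives
$$\int|p|^2|a^{(N)}|^2d\mu\leqslant C\|ap\|_{\overline a}^2\leqslant C\int|p|^2dm.$$
Hence $|a^{(N)}|^2\mu\leqslant Cm$. As $\mu$ is singular, $a^{(N)}=0$ $\mu$-almost everywhere.

By continuity, $f^{(N)}=0$ $\mu$-almost everywhere for all $f$ in the closure of $\MM(a)$. The proof of Theorem \ref{Ma} shows that
$$\int f^{(N)}\overline h\,d\mu=\langle f,T_{\overline a}\CC(h\mu)\rangle_{\overline a},$$
which gives the orthogonality.

If $\MM(a)$ is dense and $N=0$, then taking $f=1$ shows that there is no non-zero singular trace measure. Sets of Lebesgue measure zero are then polar by Theorem \ref{main}. The converse follows from Corollary \ref{qe} and Fatou's theorem.
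\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. R. Ahern and D. N. Clark, Radial limits and invariant subspaces, \emph{Amer. J. Math.} 92 (1970), 332--342.

\bibitem{Al} A. B. Aleksandrov, On the existence of nontangential boundary values of pseudocontinuable functions, \emph{Zap. Nauchn. Sem. POMI} 222 (1995), 5--17; translation in \emph{J. Math. Sci.} 87 (1997), 3781--3787.

\bibitem{AM} A. Aleman and B. Malman, Hilbert spaces of analytic functions with a contractive backward shift, arXiv:1805.11842.

\bibitem{BEEH} H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani, and A. Hanine, Superharmonically weighted Dirichlet spaces, arXiv:2605.13787.

\bibitem{Ba} T. Bang, A solution of the ``plank problem'', \emph{Proc. Amer. Math. Soc.} 2 (1951), 990--993.

\bibitem{Be} A. Beurling, Ensembles exceptionnels, \emph{Acta Math.} 72 (1940), 1--13.

\bibitem{Ca} L. Carleson, Sets of uniqueness for functions regular in the unit circle, \emph{Acta Math.} 87 (1952), 325--345.

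\bibitem{CH} N. Chalmoukis and M. Hartz, Potential theory and boundary behavior in the Drury--Arveson space, arXiv:2410.07773.

\bibitem{Dy} K. M. Dyakonov, Moduli and arguments of analytic functions from subspaces in $H^p$ that are invariant under the backward shift operator, \emph{Siberian Math. J.} 31 (1990), 926--939.

\bibitem{EEK} O. El-Fallah, Y. Elmadani, and K. Kellay, Kernel estimate and capacity in Dirichlet type spaces, arXiv:1411.1036.

\bibitem{FHR} E. Fricain, A. Hartmann, and W. T. Ross, Range spaces of co-analytic Toeplitz operators, arXiv:1508.03001.

\bibitem{FM} E. Fricain and J. Mashreghi, Boundary behavior of functions in the de Branges--Rovnyak spaces, \emph{Complex Anal. Oper. Theory} 2 (2008), 87--97.

\bibitem{LM} S. Luo and B. Malman, Tangential boundary behavior in Hilbert spaces of analytic functions, arXiv:2601.02194.

\bibitem{Ma} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, \emph{Ast\'erisque} 11 (1974).

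\bibitem{Po} A. G. Poltoratski, Boundary behavior of pseudocontinuable functions, \emph{Algebra i Analiz} 5 (1993), no. 2, 189--210.

\bibitem{Ro} C. A. Rogers, \emph{Hausdorff Measures}, Cambridge University Press, 1970.

\bibitem{SNF} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{Wo} P. Wojtaszczyk, \emph{Banach Spaces for Analysts}, Cambridge University Press, 1991.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
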